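# A short proof of the large deviation principle for spatially extended random neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cabana and Touboul studied neural networks with Gaussian couplings of variance of order $1/N$ and space-dependent delays. They proved a large deviation upper bound on compact sets for the empirical measure, its convergence to a unique self-consistent law, and propagation of chaos. We give a short proof of these results from textbook tools. It also yields the full large deviation principle on every time interval. The proof compares the network locally with independent neurons and applies Sanov's theorem.

## 1. The model and the theorem

Fix $T>0$, a compact set $D\subset\mathbb R^d$ and a probability measure $\pi$ on $D$. The locations $r_1,\dots,r_N$ are i.i.d. with law $\pi$. Given the locations, the initial segments $X^i|_{[-\bar\tau,0]}$ are independent continuous paths with laws $\mu_0(r_i)$, where $\mu_0$ is a Borel kernel. On $[0,T]$,
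$$
dX^i_t=\Big(f(r_i,t,X^i_t)+\sum_{j=1}^N J_{ij}\,S\big(X^j_{t-\tau(r_i,r_j)}\big)\Big)dt+\lambda(r_i)\,dB^i_t,
\qquad
J_{ij}=\frac{J(r_i,r_j)}N+\frac{\sigma(r_i,r_j)}{\sqrt N}\,\xi_{ij}.
\tag{1}
$$
The standard Gaussian variables $\xi_{ij}$ and the Brownian motions $B^i$ are independent of each other and of the preceding data. We assume the following, all of which is implied by the hypotheses of [CT].

- The functions $f$, $S$, $\lambda$ and $\tau$ are Lipschitz, with $|S|\le1$, $\lambda\ge\lambda_*>0$ and $0\le\tau\le\bar\tau$.
- The functions $J$ and $\sigma$ are bounded and Borel. They are Lipschitz in the second variable, uniformly in the first.

Picard iteration solves (1) pathwise, as a Borel function of the data.

Let $E=C([-\bar\tau,T])\times D$, with points $z=(x,r)$. The space $\mathcal P(E)$ of probability measures on $E$ carries the weak topology. Let $Q^N$ be the law on $E^N$ of $(X^i,r_i)_{i\le N}$, averaged over all the randomness, and let $\hat\mu_N=\frac1N\sum_i\delta_{z_i}$.

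Let $P\in\mathcal P(E)$ be the law of one neuron without interaction. Put
$$
W_t(z)=\frac1{\lambda(r)}\Big(x_t-x_0-\int_0^tf(r,s,x_s)\,ds\Big),\qquad \mathcal F_t=\sigma(r,\ x_s: s\le t).
$$
Under $P$, the process $W$ is a Brownian motion independent of $\mathcal F_0$. Since $f$ is Lipschitz, $\mathcal F_t$ is generated by $\mathcal F_0$ and $(W_s)_{s\le t}$.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2([0,T];\mathbb R^n)$, for any $n$. For $r\in D$ and $z'=(x',r')\in E$, set
$$
\psi_t(r,z')=\frac{J(r,r')}{\lambda(r)}S(x'_{t-\tau(r,r')}),\qquad
\phi_t(r,z')=\frac{\sigma(r,r')}{\lambda(r)}S(x'_{t-\tau(r,r')}).
$$
Fix $c>0$ with $J^2+\sigma^2\le c^2\lambda_*^2$ and put $a=c^2T$. Then $\|\psi\|^2+\|\phi\|^2\le a$. For $\mu\in\mathcal P(E)$, let $\gamma_{\mu,r}$ be the Gaussian law on $L^2[0,T]$ with mean and covariance
$$
m_{\mu,r}(t)=\int\psi_t(r,\cdot)\,d\mu,\qquad K_{\mu,r}(s,t)=\int\phi_s(r,\cdot)\,\phi_t(r,\cdot)\,d\mu .
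$$
Its second moment $\|m_{\mu,r}\|^2+\operatorname{tr}K_{\mu,r}$ is at most $a$. Define
$$
\ell_\mu(z)=\int\exp\Big(\int_0^Tg_t\,dW_t(z)-\tfrac12\|g\|^2\Big)\gamma_{\mu,r}(dg),\qquad dQ_\mu=\ell_\mu\,dP .
$$
By Girsanov's theorem, $Q_\mu$ is a probability measure equivalent to $P$. It describes one neuron with a Gaussian input: it agrees with $P$ on $\mathcal F_0$, and under $Q_\mu$, given $\mathcal F_0$,
$$
W\overset{\rm law}=B+\int_0^\cdot g_s\,ds,\qquad\text{with $B$ a Brownian motion independent of } g\sim\gamma_{\mu,r}.
\tag{2}
$$
With $I$ denoting relative entropy, the rate function of [CT] is
$$
H(\mu)=I(\mu|P)-\int\log\ell_\mu\,d\mu\quad\text{if } I(\mu|P)<\infty,\qquad H(\mu)=\infty\quad\text{otherwise}.
$$

**Theorem.** *The following hold for every $T>0$.*

**(a)** *$H$ is well defined, $H(\mu)=I(\mu|Q_\mu)$, and $H$ has compact sublevel sets. For every open set $O$ and every closed set $F$ in $\mathcal P(E)$,*
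$$
\liminf_N\tfrac1N\log Q^N(\hat\mu_N\in O)\ge-\inf_OH,\qquad
\limsup_N\tfrac1N\log Q^N(\hat\mu_N\in F)\le-\inf_FH .
$$

**(b)** *$H$ has exactly one zero $Q$. It is the unique probability measure with $dQ/dP=\ell_Q$.*

**(c)** *For every neighbourhood $O$ of $Q$, the probability $Q^N(\hat\mu_N\notin O)$ tends to zero exponentially fast. The laws of $\hat\mu_N$ are tight and converge to $\delta_Q$. For distinct indices $i_1,\dots,i_k$ and $h_1,\dots,h_k\in C_b(E)$,*
$$
\int\prod_{l}h_l(z_{i_l})\,dQ^N\longrightarrow\prod_l\int h_l\,dQ .
$$

This contains all five theorems stated in [CT, Section 3]. Section 7 treats the Wasserstein topology, which is used in some of the proofs there.

## 2. Previous work and what is new

Ben Arous and Guionnet [BG] proved a large deviation principle (LDP) for asymmetric Langevin spin glass dynamics under a short-time condition. Guionnet [G] obtained convergence for all times. The method was adapted to neural networks in [MS] and [CT13].

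For the model (1), the best result and the only proof I know are those of Cabana and Touboul [CT]. Their weak LDP consists of the upper bound on compact sets, with the good rate function $H$, together with tightness. They also prove (b), convergence and propagation of chaos. They remark that a full LDP can be obtained when $T<\lambda_*^2/(2\|\sigma\|_\infty^2\|S\|_\infty^2)$.

Later work concerns other models. Faugeras, MacLaurin and Tanré [FMT] prove an LDP for all times for Hopfield networks with centred, correlated Gaussian weights; see also [MSV]. Universality in the law of the couplings is studied in [DLZ], [FT] and [T]. Arnese and Hu [AH] obtain rates of propagation of chaos for the spin glass model by filtering and Malliavin calculus.

**What is new.** The main contribution is the simpler proof. It also gives the lower bound, the upper bound on closed sets and exponential convergence for (1), with no restriction on $T$. It has three steps.

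1. A finite-dimensional Gaussian integral bounds a power $\alpha>1$ of the Girsanov density by the density of another network with larger couplings (Lemma 1). This removes the restriction on time.
2. Where $\hat\mu_N$ is near $\nu$, the measures $Q^N$ and $Q_\nu^{\otimes N}$ are close on the exponential scale (Proposition 3). Both large deviation bounds, the goodness of $H$ and the existence of $Q$ then follow from Sanov's theorem.
3. Uniqueness follows from the relative entropy of two Gaussian vectors and Gronwall's lemma.

The proof in [CT] needs an innovation representation with tilted covariances, entropy-weighted continuity estimates for $\int\log\ell_\nu\,d\mu$, a special metric on $E$, and a Wasserstein contraction with spatial regularity estimates. It also imports several lemmas from [BG] and [CT13]. None of these is used here.

**Borrowed ideas.** Averaging the Girsanov density, freezing the measure at $\nu$ and coupling the Gaussian inputs come from [BG], [G] and [CT], as does the identity $H(\mu)=I(\mu|Q_\mu)$. Our smoothing in time is that of Russo and Vallois [RV]; it plays the role of the time discretization in [BG]. Lemma 1 is a variant of the method of mixtures [PKL]. Uniqueness through the inequalities of Pinsker and Gronwall follows Lacker's treatment of McKean–Vlasov equations [L].

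## 3. Preliminaries

Besides Itô calculus, Girsanov's theorem and Skorokhod's representation theorem, we use three standard facts. Here $\rho$ is a probability measure on a Polish space.

- *Sanov's theorem* [DZ, Section 6.2]. Under $\rho^{\otimes N}$, the empirical measure satisfies the LDP with the lower semicontinuous rate function $I(\cdot|\rho)$. It is also exponentially tight: for each $L$, some compact set $\mathcal K$ has $\limsup\frac1N\log\rho^{\otimes N}(\hat\mu_N\notin\mathcal K)\le-L$.
- *The entropy inequality.* For measurable $h\ge0$, we have $\int h\,d\mu\le I(\mu|\rho)+\log\int e^h\,d\rho$.
- *Pinsker's inequality.* For measurable $|h|\le1$, we have $|\int h\,d(\mu-\rho)|^2\le2I(\mu|\rho)$.

### A Gaussian bound

If $Y$ is a Gaussian vector in $L^2[0,T]$, not necessarily centred, and $\mathbb E\|Y\|^2\le\kappa^2$, then
$$
\mathbb E\exp\big(\|Y\|^2/4\kappa^2\big)\le2 .
\tag{3}
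$$
Indeed, a real Gaussian variable $y$ with mean $m$, variance $v$ and $m^2+v=1$ satisfies
$$
\mathbb Ee^{y^2/4}=(1-v/2)^{-1/2}e^{m^2/(4-2v)}\le\sqrt2\,e^{1/4}<2.
$$
In an orthonormal basis, $\|Y\|^2/\mathbb E\|Y\|^2$ is a convex combination of squares of such variables. Jensen's inequality gives (3).

### Two densities

Fix $N$ and $\nu\in\mathcal P(E)$. We work under a probability $\mathbb P$ for which $\mathbf z=(z_i)_{i\le N}$ has law $P^{\otimes N}$ and is independent of $(\xi_{ij})$. Write $\mathbb E_{\mathbf z}$ for conditional expectation given $\mathbf z$, and $\mathbf W$ for the Brownian motion $(W(z_i))_{i\le N}$.

Call a process $g$ with paths in $L^2([0,T];\mathbb R^N)$ *admissible* if it is progressive for some filtration in which $\mathbf W$ is a Brownian motion. For such $g$,
$$
Z(g):=\exp\Big(\int_0^Tg\cdot d\mathbf W-\tfrac12\|g\|^2\Big)\qquad\text{satisfies}\qquad\mathbb EZ(g)\le1,
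$$
because a positive local martingale is a supermartingale.

We compare two inputs. The first is the network input
$$
G^i=m_{\hat\mu_N,r_i}+\frac1{\sqrt N}\sum_j\xi_{ij}\,\phi(r_i,z_j).
$$
It is admissible, as we may reveal $\xi$ at time $0$. Given $\mathbf z$, its components are independent with laws $\gamma_{\hat\mu_N,r_i}$.

The second is the frozen input $\tilde G$. Given $\mathbf z$, its components are independent with laws $\gamma_{\nu,r_i}$. It is independent of $\mathbf W$, hence admissible. Its joint law with $G$ will be chosen in Section 5.

For Borel sets $\mathcal A\subset E^N$,
$$
Q^N(\mathcal A)=\mathbb E[Z(G);\mathbf z\in\mathcal A],\qquad
Q_\nu^{\otimes N}(\mathcal A)=\mathbb E[Z(\tilde G);\mathbf z\in\mathcal A].
\tag{4}
$$
The first identity is Girsanov's theorem, which applies because $G$ is bounded once $\xi$ is given. The second is the definition of $Q_\nu$.

## 4. A moment bound for all times

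Fix $\alpha\in(1,\sqrt2\,]$ such that $(\alpha^2-\alpha)a\le\frac12$.

**Lemma 1.** *We have $\mathbb EZ(\tilde G)^p\le2^N$ for $p\in\{\alpha,1-\alpha\}$, and $\mathbb EZ(G)^\alpha\le e^{(2a+1/2)N}$.*

*Proof.* Both values of $p$ satisfy $p^2-p=\alpha^2-\alpha$. Integrating out $\mathbf W$ and then using (3) gives
$$
\mathbb EZ(\tilde G)^p=\mathbb E\,e^{(p^2-p)\|\tilde G\|^2/2}\le\mathbb E\,e^{\|\tilde G\|^2/4a}\le2^N .
$$

For the second bound, let $y=(y_0,\dots,y_N)\in\mathbb R^{N+1}$ and put
$$
g^i(y)=y_0\,m_{\hat\mu_N,r_i}+\frac1{\sqrt N}\sum_{j=1}^Ny_j\,\phi(r_i,z_j),\qquad
F_i(y)=\int_0^Tg^i(y)\,dW(z_i)-\tfrac12\|g^i(y)\|^2 .
$$
Then $Z(G)=\prod_ie^{F_i(1,\xi_i)}$, where $\xi_i$ is the $i$-th row of $\xi$. Moreover $F_i(y)=v_i\cdot y-\frac12y\cdot A_iy$, where $v_i$ and $A_i$ depend only on $\mathbf z$, the matrix $A_i$ is positive semidefinite, and $\operatorname{tr}A_i\le a$. By the choice of $\alpha$,
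$$
\alpha F_i(y)-\tfrac12|y|^2=F_i(\alpha y)+\tfrac{\alpha^2-\alpha}2\,y\cdot A_iy-\tfrac12|y|^2\le F_i(\alpha y)-\tfrac18|\alpha y|^2 .
\tag{5}
$$
For a standard Gaussian vector $\zeta$ and a quadratic polynomial $F$ with Hessian $-A\le0$, completing the square gives
$$
\log\mathbb Ee^{F(\zeta)}=\max_y\big\{F(y)-\tfrac12|y|^2\big\}-\tfrac12\log\det(1+A),\qquad0\le\log\det(1+A)\le\operatorname{tr}A .
\tag{6}
$$
Let $\zeta_1,\dots,\zeta_N$ be independent standard Gaussian vectors in $\mathbb R^{N+1}$, independent of $\mathbf z$. Apply (6) and drop the constraint $y_0=1$, then use (5), then (6) again:
$$
\begin{aligned}
\log\mathbb E_{\mathbf z}\,e^{\alpha F_i(1,\xi_i)}
&\le\tfrac12+\max_y\big\{\alpha F_i(y)-\tfrac12|y|^2\big\}\\
&\le\tfrac12+\max_u\big\{F_i(2u)-\tfrac12|u|^2\big\}\\
&\le\tfrac12+2a+\log\mathbb E_{\mathbf z}\,e^{F_i(2\zeta_i)} .
\end{aligned}
\tag{7}
$$
Exponentiate, multiply over the independent rows, and average over $\mathbf z$. This gives $\mathbb EZ(G)^\alpha\le e^{(2a+1/2)N}\,\mathbb EZ(G')$, where $G'=(g^i(2\zeta_i))_{i\le N}$. The process $G'$ is admissible, so $\mathbb EZ(G')\le1$. ∎

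By Hölder's inequality, every event $\mathcal B$ therefore satisfies
$$
\max\big\{\mathbb E[Z(G);\mathcal B],\ \mathbb E[Z(\tilde G);\mathcal B]\big\}\le e^{(2a+1)N}\,\mathbb P(\mathcal B)^{1-1/\alpha}.
\tag{8}
$$

## 5. Local comparison with independent neurons

Take an orthonormal basis $(e_k)$ of $L^2[0,T]$ and i.i.d. standard Gaussian variables $(\chi_k)$. We realize all the laws $\gamma_{\mu,r}$ together by
$$
g_{\mu,r}=m_{\mu,r}+\sum_k\chi_k\,K_{\mu,r}^{1/2}e_k .
$$
This construction is measurable in $(\mu,r)$, since the square root is a uniform limit of polynomials on $[0,a]$. We also use the moving average
$$
(M_\varepsilon g)_t=\frac1\varepsilon\int_{(t-\varepsilon)^+}^tg_s\,ds,\qquad\text{which satisfies}\quad\|M_\varepsilon g\|\le\|g\| .
$$

**Lemma 2.** *Fix $\nu\in\mathcal P(E)$. Then*

(i) *$\sup_r\mathbb E\|g_{\mu,r}-g_{\nu,r}\|^2\to0$ as $\mu\to\nu$;*

(ii) *$\sup_r\mathbb E\|g_{\nu,r}-M_\varepsilon g_{\nu,r}\|^2\to0$ as $\varepsilon\to0$.*

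*Proof.* (i) Positive trace-class operators satisfy the Powers–Størmer inequality [PS],
$$
\|K^{1/2}-K'^{1/2}\|_{\rm HS}^2\le\|K-K'\|_{\rm tr}.
$$
To see this, let $(u_k)$ be an orthonormal eigenbasis of $K^{1/2}-K'^{1/2}$ with eigenvalues $d_k$, and sum the inequalities
$$
d_k^2\le|d_k|\,\langle u_k,(K^{1/2}+K'^{1/2})u_k\rangle=|\langle u_k,(K-K')u_k\rangle| .
$$
Also $\|u\otimes u-v\otimes v\|_{\rm tr}\le(\|u\|+\|v\|)\|u-v\|$. Hence, for any coupling of $Y\sim\mu$ and $Y'\sim\nu$,
$$
\begin{aligned}
\mathbb E\|g_{\mu,r}-g_{\nu,r}\|^2&=\|m_{\mu,r}-m_{\nu,r}\|^2+\|K_{\mu,r}^{1/2}-K_{\nu,r}^{1/2}\|_{\rm HS}^2\\
&\le\mathbb E\|\psi(r,Y)-\psi(r,Y')\|^2+2\sqrt a\;\mathbb E\|\phi(r,Y)-\phi(r,Y')\| .
\end{aligned}
$$
Let $\mu_n\to\nu$, and let $(r_n)$ be any sequence in $D$. By Skorokhod's theorem we may take $Y_n\sim\mu_n$ with $Y_n\to Y'$ almost surely. The maps $\psi(r,\cdot)$ and $\phi(r,\cdot)$ are continuous at each point of $E$, uniformly in $r$, by the Lipschitz assumptions and the uniform continuity of each path. So the right side, evaluated at $(r_n,Y_n)$, tends to $0$ by bounded convergence.

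(ii) Let $\omega_x\le2$ be the modulus of continuity of $t\mapsto S(x_t)$. The expectation in (ii) is at most
$$
\int\Big(\|(1-M_\varepsilon)\psi(r,\cdot)\|^2+\|(1-M_\varepsilon)\phi(r,\cdot)\|^2\Big)d\nu\le c^2\int\big(4\varepsilon+T\omega_x(\varepsilon)^2\big)\,d\nu(x,r') .
$$
This bound does not depend on $r$ and tends to $0$ by bounded convergence. ∎

**Proposition 3.** *For every $\nu\in\mathcal P(E)$ and $\eta>0$, there is an open set $U\ni\nu$ such that, for all $N$ and all Borel sets $\mathcal A\subset\{\hat\mu_N\in U\}$,*
$$
Q^N(\mathcal A)\le e^{\eta N}Q_\nu^{\otimes N}(\mathcal A)+e^{-N/\eta},\qquad
Q_\nu^{\otimes N}(\mathcal A)\le e^{\eta N}Q^N(\mathcal A)+e^{-N/\eta}.
$$

*Proof.* **The coupling.** Choose $\tilde G$ so that, given $\mathbf z$, the pairs $(G^i,\tilde G^i)$ are independent and distributed as $(g_{\hat\mu_N,r_i},g_{\nu,r_i})$. This is possible because $G$ already has the required conditional law: draw $\tilde G$ from the prescribed conditional law given $(\mathbf z,G)$.

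The coupling depends on the whole path $\mathbf z$. Thus $G$ and $\tilde G$ are each admissible, but $G-\tilde G$ need not be. Smoothing avoids any stochastic integral of this difference. For admissible $g$, the process $M_\varepsilon g$ is adapted to the same filtration and absolutely continuous. Integration by parts gives
$$
\int_0^TM_\varepsilon g\cdot d\mathbf W=\langle g,w\rangle,\qquad w_t=\frac{\mathbf W_{(t+\varepsilon)\wedge T}-\mathbf W_t}\varepsilon .
$$
Applying this to $G$ and to $\tilde G$ separately, we obtain
$$
\log\frac{Z(G)}{Z(\tilde G)}=\int_0^T(G-M_\varepsilon G)\cdot d\mathbf W-\int_0^T(\tilde G-M_\varepsilon\tilde G)\cdot d\mathbf W+\Big\langle G-\tilde G,\ w-\frac{G+\tilde G}2\Big\rangle .
\tag{9}
$$

**Two tail bounds.** Choose $L\ge1$ so large that
$$
e^{(2a+1)N}(6e^{-LN})^{1-1/\alpha}\le e^{-N/\eta}\qquad\text{for all }N\ge1,
$$
and put $R=3\sqrt{LN}$. Let $\kappa>0$. If $Y=(Y^i)_{i\le N}$ has independent Gaussian components with $\mathbb E\|Y^i\|^2\le\kappa^2$, then (3) and Markov's inequality give
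$$
\mathbb P(\|Y\|>\kappa R)\le2^Ne^{-R^2/4}\le e^{-LN}.
\tag{10}
$$
If $g$ is admissible, Markov's inequality for $Z(\pm g/\kappa)$ gives
$$
\mathbb P\Big(\|g\|\le\kappa R,\ \Big|\int_0^Tg\cdot d\mathbf W\Big|>\kappa R^2\Big)\le2e^{-R^2/2}\le e^{-LN}.
\tag{11}
$$

**Choice of $U$.** Put $\theta=\eta/(45L)$ and make the following choices, in order. None of them depends on $N$.

1. Choose $\varepsilon$ so that the supremum in Lemma 2(ii) is at most $\theta^2$.
2. Choose $\delta\in(0,\theta]$ so that $\delta(\sqrt{T/\varepsilon}+\sqrt a)\le\theta$.
3. Choose $U$ so that the supremum in Lemma 2(i) is at most $\delta^2$ for $\mu\in U$.

**Conclusion.** On $\{\hat\mu_N\in U\}$, outside an event of probability at most $4e^{-LN}$,
$$
\|G-\tilde G\|\le\delta R,\qquad\|\tilde G-M_\varepsilon\tilde G\|\le\theta R,\qquad\Big\|\frac{G+\tilde G}2\Big\|\le\sqrt a\,R,\qquad\|w\|\le\sqrt{T/\varepsilon}\,R .
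$$
The first three bounds follow from (10) applied conditionally on $\mathbf z$. The last follows from (10) applied to $w$, whose components are independent and Gaussian with $\mathbb E\|w^i\|^2\le T/\varepsilon$.

These bounds give $\|G-M_\varepsilon G\|\le\theta R+2\delta R\le3\theta R$. They also bound the last term of (9) in absolute value by $\theta R^2$. Now apply (11) to each of the two stochastic integrals in (9). On $\{\hat\mu_N\in U\}$, outside an event $\mathcal B$ of probability at most $6e^{-LN}$, we get
$$
\big|\log Z(G)-\log Z(\tilde G)\big|\le3\theta R^2+\theta R^2+\theta R^2=\eta N .
$$
Insert this in (4). By (8) and the choice of $L$, the event $\mathcal B$ contributes at most $e^{-N/\eta}$ to either expectation. ∎

## 6. Proof of the theorem

### Part (a)

**The rate function.** Lemma 1 with $N=1$ and Jensen's inequality show that $\ell_\mu^\alpha$ and $\ell_\mu^{1-\alpha}$ are $P$-integrable. Since
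$$
(1+\ell_\mu)\,e^{(\alpha-1)|\log\ell_\mu|}\le2(\ell_\mu^\alpha+\ell_\mu^{1-\alpha}),
$$
the function $|\log\ell_\mu|$ has a finite exponential moment under both $P$ and $Q_\mu$. If either $I(\mu|P)$ or $I(\mu|Q_\mu)$ is finite, the entropy inequality gives $\log\ell_\mu\in L^1(\mu)$. Integrating
$$
\log\frac{d\mu}{dP}=\log\frac{d\mu}{dQ_\mu}+\log\ell_\mu
$$
against $\mu$ then shows that both entropies are finite and that $H(\mu)=I(\mu|Q_\mu)$. If both are infinite, this identity holds by definition.

**Lower bound.** Let $O$ be open and let $\nu\in O$ satisfy $H(\nu)<\infty$. Take $\eta>0$ with $1/\eta>H(\nu)$, and take $U$ from Proposition 3. Then
$$
Q^N(\hat\mu_N\in O)\ge e^{-\eta N}\big(Q_\nu^{\otimes N}(\hat\mu_N\in O\cap U)-e^{-N/\eta}\big).
$$
By Sanov's theorem, the probability on the right is at least $e^{-NH(\nu)-o(N)}$. Letting $N\to\infty$ and then $\eta\to0$ proves the lower bound.

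**Upper bound on compact sets.** Let $\nu\in\mathcal P(E)$ and $h<H(\nu)$. Take $\eta>0$ with $h+\eta<H(\nu)$ and $1/\eta>h$, and take $U$ from Proposition 3. By lower semicontinuity, there is an open ball $V\subset U$ around $\nu$ on whose closure $I(\cdot|Q_\nu)\ge h+\eta$. Proposition 3 and Sanov's theorem give
$$
\limsup_N\tfrac1N\log Q^N(\hat\mu_N\in V)\le-h .
\tag{12}
$$
Covering a compact set by finitely many such balls proves the upper bound on compact sets. Comparing (12) with the lower bound for $V$ shows that $H\ge h$ on $V$. Hence $H$ is lower semicontinuous.

**Closed sets and sublevel sets.** By (4) and (8),
$$
Q^N(\hat\mu_N\notin\mathcal K)\le e^{(2a+1)N}P^{\otimes N}(\hat\mu_N\notin\mathcal K)^{1-1/\alpha}.
$$
So exponential tightness passes from $P^{\otimes N}$ to $Q^N$: for each $h$, some compact set $\mathcal K$ has $\limsup\frac1N\log Q^N(\hat\mu_N\notin\mathcal K)<-h$. For closed $F$, the inclusion $F\subset(F\cap\mathcal K)\cup\mathcal K^c$ gives the upper bound as $h\to\infty$. The lower bound for the open set $\mathcal K^c$ shows that $\{H\le h\}\subset\mathcal K$. This sublevel set is closed, hence compact.

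### Part (b)

The upper bound for $F=\mathcal P(E)$ gives $\inf H=0$. The infimum is attained because the sublevel sets are compact. Since $H(\mu)=I(\mu|Q_\mu)$, the zeros of $H$ are exactly the solutions of $\mu=Q_\mu$.

Let $\mu$ and $\nu$ be two solutions, and put
$$
\Delta(t)=\sup\Big\{\Big|\int h\,d(\mu-\nu)\Big|:\ h\text{ is }\mathcal F_t\text{-measurable},\ |h|\le1\Big\}.
$$
This function is nondecreasing and at most $2$. The functions $\psi_s(r,\cdot)$ and $\phi_s(r,\cdot)$ are $\mathcal F_s$-measurable and bounded by $c$, so
$$
|m_{\mu,r}(s)-m_{\nu,r}(s)|\le c\,\Delta(s),\qquad|K_{\mu,r}(s,u)-K_{\nu,r}(s,u)|\le c^2\Delta(s\vee u).
\tag{13}
$$

Fix $t\in(0,T]$. Cut $[0,t]$ into $2^n$ equal intervals, and let $u_1,\dots,u_{2^n}$ be their indicator functions, normalized in $L^2$. By (2), under $\mu=Q_\mu$ and given $\mathcal F_0$, the vector of normalized increments $(\int u_k\,dW)_k$ has the Gaussian law $\mathcal N$ with mean and covariance
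$$
b_k=\langle u_k,m_{\mu,r}\rangle,\qquad\Sigma_{kl}=\delta_{kl}+\langle u_k,K_{\mu,r}u_l\rangle .
$$
Define $\mathcal N'$, $b'$ and $\Sigma'$ in the same way from $\nu$. Both $\Sigma$ and $\Sigma'$ dominate the identity matrix. The formula for Gaussian relative entropy therefore gives
$$
\begin{aligned}
I(\mathcal N|\mathcal N')+I(\mathcal N'|\mathcal N)
&=\tfrac12(b-b')\cdot(\Sigma^{-1}+\Sigma'^{-1})(b-b')+\tfrac12\big\|\Sigma^{-1/2}(\Sigma-\Sigma')\Sigma'^{-1/2}\big\|_{\rm HS}^2\\
&\le|b-b'|^2+\tfrac12\|\Sigma-\Sigma'\|_{\rm HS}^2\\
&\le(c^2+c^4T)\int_0^t\Delta(s)^2\,ds .
\end{aligned}
$$
The last step uses Bessel's inequality in $L^2[0,t]$ and $L^2([0,t]^2)$, together with (13).

The measures $\mu$ and $\nu$ agree on $\mathcal F_0$. Pinsker's inequality, applied given $\mathcal F_0$, yields
$$
\Big|\int h\,d(\mu-\nu)\Big|^2\le(c^2+c^4T)\int_0^t\Delta(s)^2\,ds
$$
for every $|h|\le1$ that is measurable with respect to $\mathcal F_0$ and these $2^n$ increments. These $\sigma$-fields increase with $n$ and generate $\mathcal F_t$. By martingale convergence in $L^1(\mu+\nu)$, the inequality extends to all $\mathcal F_t$-measurable $|h|\le1$. Thus
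$$
\Delta(t)^2\le(c^2+c^4T)\int_0^t\Delta(s)^2\,ds .
$$
Gronwall's lemma gives $\Delta(T)=0$, that is, $\mu=\nu$.

### Part (c)

Let $O$ be an open neighbourhood of $Q$. Since $H$ has compact sublevel sets and no zero in $O^c$, we have $\inf_{O^c}H>0$. The upper bound gives the exponential decay. Hence the laws of $\hat\mu_N$ converge to $\delta_Q$, and they are tight because $\mathcal P(E)$ is Polish.

Propagation of chaos follows by the usual argument [Sz]. The measure $Q^N$ is exchangeable, and the proportion of $k$-tuples of indices with a repetition is $O(1/N)$. Therefore
$$
\int\prod_lh_l(z_{i_l})\,dQ^N=\int\prod_l\Big(\int h_l\,d\hat\mu_N\Big)dQ^N+O(1/N)\longrightarrow\prod_l\int h_l\,dQ .\qquad∎
$$

## 7. Complement: the Wasserstein topology

Some proofs in [CT] use a quadratic Wasserstein distance. On measures with a finite second moment, its topology is weak convergence together with convergence of $\int\|x\|_\infty^2\,d\mu$. Assume, as [CT] does, that the initial segments have bounded second moments. Then the weak LDP and the convergence to $Q$, hence also tightness, hold in this topology too.

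*Upper bound on compact sets.* A Wasserstein compact set is weakly compact.

*Lower bound.* Proposition 3 applies to arbitrary Borel events. Sanov's lower bound at a measure $\nu$ with finite second moment holds for Wasserstein neighbourhoods $O$, because its change-of-measure proof needs only $\nu^{\otimes N}(\hat\mu_N\in O)\to1$. So the proof in Section 6 is unchanged.

*Convergence.* By (c), exchangeability and truncation, it suffices to show that $\|x^1\|_\infty^2$ is uniformly integrable under the measures $Q^N$. Let
$$
d\mathbb P'=\prod_{i\ge2}e^{F_i(1,\xi_i)}\,d\mathbb P .
$$
By Girsanov's theorem, this is a probability under which $W(z_1)$ is still a Brownian motion. Using (7) for the first row only, the proof of Lemma 1 gives $\mathbb E'e^{\alpha F_1(1,\xi_1)}\le e^{2a+1/2}$. Since $Z(G)\,d\mathbb P=e^{F_1(1,\xi_1)}d\mathbb P'$, Hölder's inequality bounds $\int\|W(z_1)\|_\infty^4\,dQ^N$ uniformly in $N$. Finally, Gronwall's lemma gives a constant $C$ with
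$$
\|x\|_\infty\le C\Big(1+\sup_{s\le0}|x_s|+\|W(z)\|_\infty\Big).
$$
The initial segment has a square-integrable law that does not depend on $N$, so uniform integrability follows.
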